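# THE NUMBER OF COMPONENTS OF A GENERAL INTERSECTION IN A GRASSMANNIAN

Claude

*Autonomous unpublished manuscript*

Let $M$ be the Grassmannian $G(d,\mathbf P^n)$, let $X$ be a complete irreducible variety, and let $f:X\to M\times M$ be a morphism. If $f(X)$ has codimension $<n$, the inverse image of the diagonal $\Delta$ is connected ([FH] for $d=0$, [H] in general; see [F] for other homogeneous spaces). Debarre showed that the class of $f(X)$ gives more than its dimension. For a Young diagram $\lambda$ in a $(d+1)\times(n-d)$ rectangle, write $\Omega_\lambda$ for the Schubert variety of dimension $|\lambda|$ and $\Omega^\lambda$ for the opposite one, of codimension $|\lambda|$. His theorem ([D], th. 7.1) says that $f^{-1}(\Delta)$ is connected if $[f(X)]\cdot[\Omega_\lambda\times\Omega^\mu]\ne0$ for some $\lambda\subset\mu$ such that $\mu\smallsetminus\lambda$ meets every row, or every column, of the rectangle. He ends by asking when a fibre product $X\times_MY$ is connected. Perrin [P] later treated isotropic Grassmannians, and versions for formal functions are in [Ba] and [CP]. All these results give sufficient conditions.

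We remove the hypothesis and count the components. Let $f:X\to M$ and $g:Y\to M$ be arbitrary morphisms from irreducible complex varieties. Write $c(f,V)$ for the number of irreducible components of the inverse image by $f$ of a general translate of $V$. The classes of the two images determine the set
$$S=\{\lambda\mid [\overline{f(X)}]\cdot[\Omega_\lambda]\ne0\ \text{ and }\ [\overline{g(Y)}]\cdot[\Omega^\lambda]\ne0\}.$$
Join two diagrams of $S$ when one contains the other, and call the connected components of this graph *blocks*. Our main result (th. 4.1 and cor. 4.2) is that, *for $\gamma$ general in $\mathrm{PGL}(n+1)$, the number of irreducible components of $X\times_M{}^\gamma Y=\{(x,y)\mid f(x)=\gamma g(y)\}$ is*
$$\sum_{C\ \text{block}}c(f,\Omega_{\sup C})\;c(g,\Omega^{\inf C}),$$
*where $\sup C$ and $\inf C$ are the union and the intersection of the diagrams of $C$.*

This answers Debarre's question by a necessary and sufficient condition: there must be a single block, and one specified Schubert section of $X$ and one of $Y$ must be irreducible. We prove the formula for arbitrary morphisms to $M\times M$, and we also determine the image of the fundamental group. The variety $M$ may be any compact Hermitian symmetric space, for instance a product of Grassmannians. A result in the same spirit, for generic complete intersections in a torus, is due to Khovanskii [Kh].

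The factors $c(f,\Omega_\nu)$ cannot be eliminated, because the number of components is not a function of the classes (4.3). We give rules for computing them in §6. In §5 we find, in every characteristic, the optimal form of Debarre's hypothesis: *the condition $[f(X)]\cdot[\Omega_\lambda\times\Omega^\mu]\neq0$ forces connectedness if and only if $\lambda\subset\mu$ and no box can be added to both diagrams or removed from both.* We also settle affirmatively his question on two bulky ("encombrantes") subvarieties.

Our method does not use Deligne's trick, on which [FL], [D] and [P] rely. We degenerate the diagonal to $\bigcup\Omega_\lambda\times\Omega^\lambda$, following Brion, Polo and Lakshmibai ([BP], [BL]). The limit is reduced, so the argument of Nori's lemma ([N], 1.5) shows that no component is lost. A Bertini theorem then replaces the part of the limit belonging to a block by a single product of Schubert varieties. It is proved by moving the flag along lines, an idea found in a different form in [P].

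**Notation and conventions**

The base field is $\mathbf C$, except in §5. Connected and irreducible spaces are nonempty, and subvarieties are closed.

Let $G$ be a simply connected semisimple group, with opposite Borel subgroups $B=TU$ and $B^-=TU^-$, and let $M=G/P$ be a flag variety. Its $T$-fixed points form a set $\Lambda$, which carries the Bruhat order and an action of the Weyl group. The Schubert varieties $\Omega_\lambda=\overline{B\lambda}$ and $\Omega^\lambda=\overline{B^-\lambda}$ are normal (see [BL], §1). For a simple root $\alpha$, the minimal parabolic subgroup $P_\alpha\supset B$ stabilizes $\Omega_\lambda$ if $s_\alpha\lambda\le\lambda$. Likewise $P^-_\alpha\supset B^-$ stabilizes $\Omega^\lambda$ if $s_\alpha\lambda\ge\lambda$.

The fibres of $G/B\to G/P_\alpha$ are called *$\alpha$-lines*. A line bundle of degree $0$ on the $\alpha$-lines for all $\alpha$ is trivial. Hence:

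(0.1) *every prime divisor of $G/B$ dominates $G/P_\alpha$ for some $\alpha$.*

We view $M\times M$ as a flag variety of $G\times G$ with Borel subgroup $B\times B^-$, so its Schubert varieties are the $\Omega_\lambda\times\Omega^\mu$. The translates of $\Delta$ are the graphs $\Delta_\gamma=\{(x,\gamma x)\}$.

For $M=G(d,\mathbf P^n)$, the set $\Lambda$ consists of Young diagrams ordered by inclusion. In the notation of [D], $[\Omega^\lambda]=\sigma_\lambda$ and $[\Omega_\lambda]=\sigma_{\bar\lambda}$. The simple roots correspond to the $n$ diagonals of the rectangle. The reflection $s_\alpha$ adds or removes a box of the diagonal $\alpha$ when this yields a diagram, and fixes the diagram otherwise. For a product of Grassmannians we take one rectangle for each factor.

## I. FLAG VARIETIES

### 1. General translates

Let $X$ be an irreducible variety, $f:X\to M$ a morphism, and $V\subset M$ an irreducible subvariety. For $a\in G$ general, $f^{-1}(aV)$ is empty or of pure dimension $\dim X-\operatorname{codim}V$, and none of its components lies in a prescribed proper closed subset of $X$ ([K]). So the number $c(f,V)$ of these components is nonzero exactly when $[\overline{f(X)}]\cdot[V]\ne0$. It does not change when $X$ is replaced by a birational model.

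*In the rest of part I, $X$ is normal and complete.* We fix a connected covering space $X'\to X$, possibly infinite. A prime will denote base change to $X'$.

For a closed subset $V\subset M$, put $X_V=\{(x,a)\in X\times G\mid f(x)\in aV\}$. The map $(x,a)\mapsto(x,a^{-1}f(x))$ makes $X_V$ a locally trivial fibration over $X\times V$ with fibre $P$. If $V$ is irreducible and normal, $X_V$ is therefore irreducible and normal, $X'_V$ is connected, and $f^{-1}(aV)$ is normal for $a$ general.

Over a dense Zariski open subset of $G$, the map $X_V\to G$ is a locally trivial topological fibration ([V], cor. 5.1). On this open set the sets
$$\Pi_V(a)=\pi_0\bigl(f'^{-1}(aV)\bigr)$$
form a local system $\Pi_V$. We shrink the open set as needed. Inclusions of closed subsets induce morphisms of local systems. If $V$ is $B$-stable, we may take $G/B$ as the base instead of $G$.

**Lemma 1.1.** a) *If $V$ is irreducible and normal, the monodromy of $\Pi_V$ is transitive. Hence $\Pi_{V_1}\to\Pi_V$ is onto for every closed $V_1\subset V$ with $\Pi_{V_1}\neq\varnothing$.*

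b) *Let $V=V_1\cup\dots\cup V_r$, with each $V_i$ irreducible and normal. Suppose that the graph joining $i$ to $j$ when $\Pi_{V_i\cap V_j}\ne\varnothing$ is connected. Then each map $\Pi_{V_i}\to\Pi_V$ is onto.*

**Proof.** The connected normal space $X'_V$ stays connected when a proper analytic subset is removed. This gives a). By a), $\Pi_{V_i}$ and $\Pi_{V_j}$ have the same image in $\Pi_V$ when $i$ and $j$ are joined. These images cover $\Pi_V$, which gives b). ∎

Let $V$ be irreducible and normal. For $X'=X$, the set $\Pi_V$ has $c(f,V)$ elements. For the universal cover, $\pi_1(X)$ acts on $\Pi_V$, and the stabilizers are the images of the fundamental groups of the components of $f^{-1}(aV)$. This action commutes with the monodromy. So when $c(f,V)\neq0$, all these images equal one normal subgroup of $\pi_1(X)$, which we denote by $\Gamma(f,V)$.

### 2. A Bertini theorem

**Theorem 2.1.** *Let $V=V_1\cup\dots\cup V_r$ be a union of Schubert varieties $\Omega_\lambda$ satisfying the hypothesis of lemma 1.1.b), with $\Pi_V\ne\varnothing$. Let $Q\supset B$ be a parabolic subgroup. Suppose that $V\subset QV_1$ and that every $P_\alpha\subset Q$ stabilizes at least one of the $V_i$. Then $\Pi_V\to\Pi_{QV_1}$ is bijective.*

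**Proof.** The set $QV_1$ is a Schubert variety, so the map is onto by lemma 1.1.a). Take $a\in G$ general. Let $\Phi=aQ/B$, and let $\Phi^0\ni aB$ be the open subset of $\Phi$ where our local systems are defined. The variety $\Phi$ is the complete flag variety of the Levi subgroup $L\supset T$ of $Q$.

*The local system $\Pi_V$ is constant on $\Phi^0$.* Since $\Phi$ is smooth and simply connected, $\pi_1(\Phi^0)$ is normally generated by small loops around the prime divisors $E\subset\Phi\smallsetminus\Phi^0$. Fix such an $E$. By (0.1) for $L$, there is $P_\alpha\subset Q$ such that a general $\alpha$-line $\ell\subset\Phi$ crosses $E$ transversally at a general point. We draw the loop in $\ell$. Choose $V_i$ stable under $P_\alpha$. Its translates are constant along $\ell$, so the loop acts trivially on $\Pi_{V_i}$. By lemma 1.1.b), it acts trivially on $\Pi_V$.

Now consider
$$Z=\{(x,bB)\in X\times\Phi\mid f(x)\in bV_1\}.$$
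It is a general fibre of $X_{V_1}/B\to G/Q$. Hence it is normal, and its part $Z^0$ over $\Phi^0$ is dense.

The projection $Z\to f^{-1}(aQV_1)$ is proper and onto. Its fibres have the form $\{qB\in Q/B\mid z\in qV_1\}$, and after translating by $Q$ we may assume that $z$ is $T$-fixed. The stabilizer of $z$ then contains a Borel subgroup of $L$, and this subgroup preserves the fibre. It has a fixed point in each connected component of the fibre, but only one fixed point in $Q/B$. So the fibres are connected, and
$$\pi_0(Z^{0\,\prime})=\pi_0(Z')=\Pi_{QV_1}(a).$$

The trivialization of $\Pi_V$ on $\Phi^0$ gives a locally constant map $Z^{0\,\prime}\to\Pi_V(a)$. Thus the surjection $\Pi_{V_1}(a)\to\Pi_V(a)$ factors through $\Pi_{QV_1}(a)$. It follows that $\Pi_V\to\Pi_{QV_1}$ is injective. ∎

### 3. Degeneration of the diagonal

Let now $f:X\to M\times M$ be a morphism, and put $V_\lambda=\Omega_\lambda\times\Omega^\lambda$. A *link* is a pair $\lambda\le\mu$ such that
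$$[\overline{f(X)}]\cdot[\Omega_\lambda\times\Omega^\mu]\ne0 .$$
Every pair $\lambda_1\le\mu_1$ in the interval $[\lambda,\mu]$ is then a link, since $\Omega_{\lambda_1}\times\Omega^{\mu_1}\supset\Omega_\lambda\times\Omega^\mu$. Let $S$ be the set of $\lambda$ such that $(\lambda,\lambda)$ is a link. The links are the edges of a graph on $S$, whose connected components are the *blocks* of $f$. For a block $C$, put $V_C=\bigcup_{\lambda\in C}V_\lambda$.

The intersection $V_\lambda\cap V_\mu$ is the union of the $\Omega_\kappa\times\Omega^\nu$ such that $[\kappa,\nu]$ contains $\lambda$ and $\mu$. It follows that each $V_C$ satisfies the hypothesis of lemma 1.1.b). It also follows that the inverse image of a general translate of $\bigcup_{\lambda\in\Lambda}V_\lambda$ is the disjoint union of the inverse images of the translates of the $V_C$.

Let $\tau:\mathbf G_m\to T$ be a regular dominant one-parameter subgroup. Let $\mathcal D\subset M\times M\times\mathbf A^1$ be the closure of $\{(x,\tau(t)x,t)\mid t\ne0\}$. We use the following result, valid in every characteristic ([BL], §3; see also [BP], th. 16): *the scheme-theoretic fibre of $\mathcal D$ at $t=0$ is reduced and equal to $\bigcup_{\lambda\in\Lambda}V_\lambda$.* Since $\mathcal D$ is smooth outside this reduced Cartier divisor, it is normal. Put
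$$\mathcal W=\{(x,a,b,t)\in X\times G\times G\times\mathbf A^1\mid ((a,b)^{-1}f(x),t)\in\mathcal D\}.$$
This is a locally trivial fibration over $X\times\mathcal D$ with fibre $P\times P$, so it is irreducible and normal. Its divisor $t=0$ is reduced, with components $\mathcal W_\lambda=X_{V_\lambda}$. For $t\ne0$, its fibre over $(a,b,t)$ is $f^{-1}(\Delta_{b\tau(t)a^{-1}})$.

**Proposition 3.1.** *There is a bijection $\Pi_\Delta\simeq\coprod_C\Pi_{V_C}$ between general stalks, compatible with the deck transformations of $X'$.*

**Proof.** Fix $(a,b)$ general, and let $W\subset X\times\mathbf A^1$ be the fibre of $\mathcal W$ over it. Then $W$ is normal and proper over $\mathbf A^1$, and its fibre $W_0$ is a reduced Cartier divisor. We have seen that $\pi_0(W'_0)=\coprod_C\Pi_{V_C}$. For all but finitely many $t$, the element $b\tau(t)a^{-1}$ is general, so $\pi_0(W'_t)=\Pi_\Delta$.

Restrict to a disc $D$ around $0$ so small that $W_0\subset W_D$ is a homotopy equivalence and $W_D$ is a fibration over $D^*=D\smallsetminus\{0\}$. Then $\pi_0(W'_0)=\pi_0(W'_D)$. It remains to show that each connected component $Y$ of $W'_D$ has connected fibres over $D^*$.

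By normality, $Y\smallsetminus Y_0$ is connected. The fibre $Y_0$ is nonempty and reduced, so $Y\to D$ is a submersion at some point of $Y_0$ and has a section near $0$. Thus $\pi_1(Y\smallsetminus Y_0)\to\pi_1(D^*)$ is onto, and the fibres are connected. ∎

## II. GRASSMANNIANS

### 4. The number of components

In this section $M$ is a product of Grassmannians or, more generally, a compact Hermitian symmetric space. We use only two properties: $\Lambda$ is a lattice, and whenever $\mu$ covers $\lambda$, we have $\mu=s_\alpha\lambda$ for a *simple* root $\alpha$. Both are clear for Young diagrams. For the other cases see [Pr] and [St], §7.

**Theorem 4.1.** *Let $X$ be an irreducible variety and $f:X\to M\times M$ a morphism. For each block $C$ of $f$, put $\widehat V_C=\Omega_{\sup C}\times\Omega^{\inf C}$.*

a) *For $\gamma\in G$ general, $f^{-1}(\Delta_\gamma)$ has exactly $\sum_C c(f,\widehat V_C)$ irreducible components.*

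b) *If $X$ is normal and complete, then $\Gamma(f,\Delta)=\Gamma(f,\widehat V_C)$ for every block $C$.*

**Proof.** We may assume $X$ normal and complete. Fix a block $C$. Let $I$ be the set of simple roots $\alpha$ such that $C$ contains a link $\lambda<s_\alpha\lambda$. Let $Q\supset B$ and $Q^-\supset B^-$ be the opposite parabolic subgroups whose Levi subgroup has simple roots $I$.

Every link refines to a chain of links that are covering relations. So $C$ lies in one orbit of the group generated by the $s_\alpha$, for $\alpha\in I$. The Schubert variety
$$\widetilde V=(Q\times Q^-)V_\lambda=\overline{Q\lambda}\times\overline{Q^-\lambda}$$
is therefore independent of $\lambda\in C$. It contains $V_C$, hence also $\widehat V_C$.

If $\lambda<s_\alpha\lambda$ is a link in $C$, then $P_\alpha\times B^-$ stabilizes $V_{s_\alpha\lambda}$, and $B\times P_\alpha^-$ stabilizes $V_\lambda$. Theorem 2.1 thus applies to $V_C$ and $Q\times Q^-$. It shows that the composite
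$$\Pi_{V_C}\longrightarrow\Pi_{\widehat V_C}\longrightarrow\Pi_{\widetilde V}$$
is bijective. The first arrow is onto by lemma 1.1.a), so it is bijective. Proposition 3.1 now gives $\Pi_\Delta\simeq\coprod_C\Pi_{\widehat V_C}$.

For $X'=X$, counting elements gives a). For the universal cover, comparing stabilizers gives b). ∎

**Corollary 4.2.** *Let $X$ and $Y$ be irreducible varieties, and $f:X\to M$ and $g:Y\to M$ morphisms. Define $S$ and its blocks as in the introduction, and let $\gamma\in G$ be general.*

a) *The number of irreducible components of $X\times_M{}^\gamma Y$ is $\sum_Cc(f,\Omega_{\sup C})\,c(g,\Omega^{\inf C})$.*

b) *The variety $X\times_M{}^\gamma Y$ is irreducible if and only if $S$ is a single block and*
$$c(f,\Omega_{\sup S})=c(g,\Omega^{\inf S})=1.$$
*If $X$ and $Y$ are normal and complete, this is also necessary and sufficient for the fibre product to be connected for every $\gamma$.*

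c) *If $X$ and $Y$ are normal and complete, the image in $\pi_1(X\times Y)$ of the fundamental group of any component of $X\times_M{}^\gamma Y$ is $\Gamma(f,\Omega_{\sup C})\times\Gamma(g,\Omega^{\inf C})$, for any block $C$.*

**Proof.** The links of $f\times g$ are the comparable pairs in $S$, so the two definitions of blocks agree. Theorem 4.1 gives everything except the second assertion of b). For that, note that the general fibre product is normal, hence connected if and only if it is irreducible. In that case all fibres of the proper map $\{(x,y,\gamma)\mid f(x)=\gamma g(y)\}\to G$ are connected, by Stein factorization, because its source is irreducible and $G$ is normal. ∎

*Remarks* 4.3. 1) For subvarieties of complementary dimensions, the blocks are points, and a) is the formula $[X]\cdot[Y]=\sum_\lambda([X]\cdot[\Omega_\lambda])([Y]\cdot[\Omega^\lambda])$. In all dimensions, the number of blocks is a numerical lower bound for the number of components.

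2) No necessary and sufficient condition can involve the classes alone. In $G(1,\mathbf P^3)$, a general quadratic complex and the variety of lines meeting a smooth conic both have class $2\sigma_1$. For a general plane $H$, the first meets $G(1,H)$ in a smooth conic, and the second meets it in two pencils.

### 5. Connectedness theorems

In this section the base field $k$ is algebraically closed of any characteristic, $M$ is a product of Grassmannians, and $G$ is a product of special linear groups. The blocks and the variety $\mathcal W$ are defined as in §3, with the same properties.

A *corner* of a block $C$ is a box that can be added to every diagram of $C$, or removed from every diagram of $C$.

**Lemma 5.1.** *If $C$ has no corner, then for every simple root $\alpha$, it contains either a diagram fixed by $s_\alpha$ or a link $\lambda<s_\alpha\lambda$.*

**Proof.** Suppose this fails for $\alpha$. Each $\lambda\in C$ then has an addable or removable box $\beta(\lambda)$ on the diagonal $\alpha$. Let $\lambda\subset\mu$ be a link in $C$ with $\mu\smallsetminus\lambda$ a single box. That box is not on the diagonal $\alpha$.

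If $\beta(\lambda)$ can be added to $\lambda$, it can be added to $\mu$. If it can be removed from $\lambda$, its right and lower neighbours are not in $\lambda$, so they are not both in $\mu$. The next box of the diagonal then cannot be added to $\mu$, so $\beta(\mu)=\beta(\lambda)$ is removable from $\mu$. Since such links connect $C$, we get a corner. ∎

**Theorem 5.2.** *Let $X$ be an irreducible variety and $f:X\to M\times M$ a morphism. Suppose that some block $C$ of $f$ has no corner.*

a) *For $\gamma$ general, $f^{-1}(\Delta_\gamma)$ is irreducible.*

b) *If $X$ is complete, $f^{-1}(\Delta)$ is connected.*

c) *If $k=\mathbf C$ and $X$ is complete and locally irreducible, $\pi_1(f^{-1}(\Delta))\to\pi_1(X)$ is onto.*

**Proof.** We may assume $X$ normal and complete; in c), the normalization is a homeomorphism. The variety $\mathcal Z=\{(x,\gamma)\in X\times G\mid f(x)\in\Delta_\gamma\}$ is irreducible, normal, and proper over $G$. The image of $\mathcal W$ in $G^2\times\mathbf A^1$ is closed and irreducible, and it strictly contains $G^2\times\{0\}$. So it is everything, and $\mathcal Z\to G$ is onto.

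We shall prove that $H^0(\mathcal Z,\mathcal O)=k[G]$. Then $k(G)$ is algebraically closed in $k(\mathcal Z)$, which gives a), and Zariski's connectedness theorem gives b).

Put $F=G/B\times G/B^-$ and $K=k(G\times G)$. By lemma 5.1,

$(*)$ *each subgroup $P_\alpha\times B^-$ or $B\times P^-_\alpha$ stabilizes some $V_\lambda$ with $\lambda\in C$.*

*Step 1. The ring $A$ of regular functions on the generic fibre of $\bigcup_{\lambda\in C}\mathcal W_\lambda\to G^2$ is $K$.*

This fibre is proper, reduced and connected. So $A$ is a finite field extension of $K$, contained in $k(\mathcal W_\lambda)$ for each $\lambda\in C$. The family descends to $F$, so $A=A_0\otimes_{k(F)}K$, where $A_0$ is defined in the same way over $F$.

Let $E$ be a prime divisor of $F$. By (0.1), it dominates the quotient $F_1$ of $G^2$ by one of the subgroups in $(*)$. The corresponding $\mathcal W_\lambda$ descends to $F_1$. Hence $A_0\subset A_1\otimes_{k(F_1)}k(F)$ for a finite extension $A_1$ of $k(F_1)$. The separable closure of $k(F)$ in $A_0$ is thus unramified along $E$. By purity of the branch locus and the simple connectedness of $F$, it equals $k(F)$. So $A$ is purely inseparable over $K$.

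In characteristic $p$, suppose $\psi\in A$ and $\psi^p\in K$. A subgroup stabilizing $V_\lambda$ acts on $\mathcal W_\lambda$ by right translation. The left invariant vector fields given by its Lie algebra therefore extend to derivations of $k(\mathcal W_\lambda)$, and they kill $\psi^p$. The Lie algebras of the subgroups in $(*)$ generate that of $G^2$. So every $k$-derivation of $K$ kills $\psi^p$, and $\psi\in K$. Thus $A=K$.

*Step 2. Leading coefficients.*

Let $\varphi\neq0$ be a regular function on $\mathcal Z$. It defines a rational function $\tilde\varphi=\varphi(x,b\tau(t)a^{-1})$ on $\mathcal W$, regular for $t\neq0$. Let $m=m(\varphi)$ be the least integer such that $t^m\tilde\varphi$ has no pole along any $\mathcal W_\lambda$ with $\lambda\in C$. By normality, $t^m\tilde\varphi$ is regular on
$$\mathcal W^*=\mathcal W\smallsetminus\bigcup_{\mu\notin C}\mathcal W_\mu .$$
This open set contains the generic fibre of step 1. The restriction of $t^m\tilde\varphi$ to that fibre is an element $\psi$ of $K$. It is nonzero, because $m$ is minimal and the divisor $t=0$ is reduced.

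For $u\in U$, $v\in U^-$, $s\in T$ and $r\in k^*$, the element $b\tau(t)a^{-1}$ is unchanged when $(a,b,t)$ is replaced by any of
$$(au,\ b\tau(t)u\tau(t)^{-1},\ t),\quad(a\tau(t)^{-1}v\tau(t),\ bv,\ t),\quad(as,\ bs,\ t),\quad(a,\ b\tau(r),\ t/r).$$
These substitutions extend to $t=0$, where the conjugates of $u$ and $v$ become $1$. Hence
$$\psi(aus,bvs)=\psi(a,b),\qquad\psi(a,b\tau(r))=r^{-m}\psi(a,b).\tag{5.3}$$

*Step 3. The function $\psi$ is regular on $G^2$.*

Let $O$ be the set of $(a,b)$ such that $f(X)$ meets $aB\lambda\times bB^-\lambda$ for some $\lambda\in C$. It is constructible, dense, and stable under $B\times B^-$. The cell $B\lambda\times B^-\lambda$ meets no $V_\mu$ with $\mu\ne\lambda$. So a point of $O$ lifts to some $\mathcal W_\lambda\cap\mathcal W^*$, where the pullback of $\psi$ is regular. Thus $1/\psi$ cannot be regular and zero at a point of $O$.

It suffices now to show that the complement of $O$ has codimension $\ge2$. By (0.1), this holds if a general line of each type in $F$ lies entirely in the image of $O$. Consider an $\alpha$-line of the first factor; the second factor is symmetric. We use lemma 5.1.

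If $s_\alpha$ fixes some $\lambda\in C$, the cell $B\lambda$ is $P_\alpha$-stable and the claim is clear. Otherwise, let $\lambda<\mu=s_\alpha\lambda$ be a link in $C$. Let $(a,b)$ represent any point of the line and $(aq,b)$ a general point of it, with $q\in Bs_\alpha B$. Since $\lambda<\mu$ is a link, $f(X)$ meets $aqB\lambda\times bB^-\mu$. As $qB\lambda\subset B\mu$, we get $(a,b)\in O$.

*Step 4. Conclusion.*

For a special linear group, the regular functions of $b$ invariant under right translation by $U^-$ are generated by the minors on the last $j$ columns of $b$, for varying $j$ ([Gr], §13). Similarly, the right $U$-invariant functions of $a$ are generated by the minors on the last $j$ rows of $a^{-1}$.

By (5.3), $\psi$ is therefore a polynomial in products $\xi(b)\eta(a^{-1})$ of two such minors, of the same size $j$ and in the same factor of $G$. By the Cauchy–Binet formula, such a product is the leading coefficient at $t=0$ of a $j\times j$ minor of $b\tau(t)a^{-1}$. That minor has a pole of some order $d_j>0$, and $\xi(b\tau(r))=r^{-d_j}\xi(b)$. By (5.3) again, the polynomial can be taken homogeneous of degree $m$ for the weights $d_j$.

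Hence $m\ge0$. Moreover, there is $\varphi_0\in k[G]$ such that $t^m\varphi_0(b\tau(t)a^{-1})$ is regular and equals $\psi$ at $t=0$. So either $\varphi=\varphi_0$ or $m(\varphi-\varphi_0)<m$. Induction on $m$ gives $\varphi\in k[G]$. This proves a) and b).

For c), let $X'$ be the universal cover. By $(*)$, theorem 2.1 applies to $V_C$ with $Q=G\times G$, so $\Pi_{V_C}$ is a point. Proposition 3.1 gives $\Gamma(f,\Delta)=\pi_1(X)$. A neighbourhood that retracts by deformation onto $f^{-1}(\Delta)$ contains $f^{-1}(\Delta_\gamma)$ for all $\gamma$ near $1$, and c) follows. ∎

**Corollary 5.4.** *For diagrams $\lambda$ and $\mu$, the following are equivalent.*

(i) *For every complete irreducible $X$ and every $f:X\to M\times M$ with $[f(X)]\cdot[\Omega_\lambda\times\Omega^\mu]\ne0$, the set $f^{-1}(\Delta)$ is connected.*

(ii) *We have $\lambda\subset\mu$, and no box can be added to both diagrams or removed from both.*

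**Proof.** Under (ii), the block containing the link $\lambda\subset\mu$ has no corner, so (i) holds. If $\lambda\not\subset\mu$, then $X=\Omega^\lambda\times\Omega_\mu$ satisfies the hypothesis of (i) and misses $\Delta$.

Suppose $\lambda\subset\mu$ and that a box $\beta$, on the diagonal of the root $e_i-e_{i+1}$, can be added to both. The ratio of Plücker coordinates $z=p_{\lambda\cup\beta}/p_\lambda$ is one of the usual coordinates on the affine space $B^-\lambda$. It satisfies $z(ux)=z(x)+u_{i+1,i}$ for $u\in U^-$. It vanishes on $B^-\lambda\cap\Omega_\mu$, because $\beta\notin\mu$. So $z$ has the constant value $u_{i+1,i}$ on the nonempty set $B^-\lambda\cap u\Omega_\mu$.

Let $X_1$ be the normalization of $\Omega^\lambda$ in the field generated by $z^{1/q}$, where $q>1$ is invertible in $k$. A general translate of $\Omega_\mu$ has the form $u\Omega_\mu$, and its inverse image in $X_1$ has at least $q$ irreducible components. Take $X=X_1\times\Omega_\mu$. The generic fibre of $\mathcal Z\to G$ is normal and geometrically reducible, hence geometrically disconnected. After a general translation, $f$ contradicts (i).

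Exchanging the factors of $M\times M$ replaces $(\lambda,\mu)$ by the complementary diagrams $(\bar\mu,\bar\lambda)$. This reduces the case of a removable box to the previous one. ∎

If a box can be added to both diagrams or removed from both, then $\mu\smallsetminus\lambda$ misses its row and its column. Theorem 5.2 therefore contains [D], th. 7.1.

Recall that a subvariety $Z\subset M$ is *bulky* if it meets every subvariety of dimension $\ge\operatorname{codim}Z$. The next result answers the last question of [D], §9.

**Corollary 5.5.** *Let $X$ and $Y$ be complete irreducible varieties, and $f:X\to M$ and $g:Y\to M$ morphisms with bulky images. If $\dim f(X)+\dim g(Y)>\dim M$, then $X\times_MY$ is connected.*

**Proof.** Here $S=\{\lambda\mid r\le|\lambda|\le s\}$, where $r=\operatorname{codim}f(X)<s=\dim g(Y)$. A block contains a diagram $\lambda$ of size $r$. If a box $\beta$ can be added to $\lambda$, the block also contains $\lambda\cup\beta$, to which $\beta$ cannot be added. A diagram of size $s$ excludes removable corners in the same way. Theorem 5.2 applies. ∎

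### 6. Inverse images of Schubert varieties

We return to $k=\mathbf C$ and take $M=G(d,\mathbf P^n)$. Let $X$ be irreducible, let $f:X\to M$ be a morphism, and put $c(\nu)=c(f,\Omega_\nu)$. The following rules help to evaluate the formula of corollary 4.2. Part c) is a variant of [D], th. 8.1, and [P], th. 1.5.

**Proposition 6.1.** *Let $\nu$ be a diagram with $c(\nu)\ne0$. Call a box* free *if it can be added to $\nu$, but not to every $\lambda\subset\nu$ with $c(\lambda)\neq0$.*

a) *The number $c(\nu)$ divides $c(\lambda)$ for all $\lambda\subset\nu$.*

b) *If $\beta$ is free, then $c(\nu\cup\beta)=c(\nu)$.*

c) *If every box that can be added to $\nu$ is free, then $c(\nu)=1$.*

**Proof.** Part a) holds because $\Pi_{\Omega_\lambda}\to\Pi_{\Omega_\nu}$ is an equivariant map to a transitive set.

Let $\beta$ be free and lie on the diagonal $\alpha$. Some $\lambda\subset\nu$ with $c(\lambda)\ne0$ misses the upper or the left neighbour of $\beta$. Let $\kappa$ be the largest diagram in $\nu$ missing that neighbour. Then $c(\kappa)\ne0$. No box of the diagonal $\alpha$ can be added to $\kappa$, so $P_\alpha$ stabilizes $\Omega_\kappa$. Theorem 2.1, with $V_1=\Omega_\nu$, $V_2=\Omega_\kappa$ and $Q=P_\alpha$, gives b).

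For c), apply theorem 2.1 with $Q=G$ to $\Omega_\nu$ together with all these $\Omega_\kappa$. ∎

*Examples* 6.2. 1) If $X$ is a subvariety of class $\sum x_\lambda\sigma_\lambda$, part a) shows that $c(\nu)$ divides every $x_\lambda$ with $\lambda\subset\nu$. So if the classes of subvarieties $X$ and $Y$ have all their coefficients in $\{0,1\}$, the number of components of $X\cap\gamma Y$ is the number of blocks.

2) In $G(2,\mathbf P^6)$, let $f(X)$ be bulky of codimension $4$, and let $Y=\Omega_{(3,3)}$. Then $S=\{(3,1),(2,2),(3,2),(3,3)\}$ has a corner, the first box of the third row, so theorem 5.2 does not apply. But b) with $\lambda=(2,2)$ gives $c(3,3)=c(4,3)$, and c) with $\lambda=(4)$ gives $c(4,3)=1$. The general fibre product is irreducible.

3) Let $X$ be the variety of $d$-planes on a smooth quadric in $\mathbf P^n$, with $n\ge2d+2$. Its class is $2^{d+1}\sigma_\delta$, where $\delta=(d+1,d,\dots,1)$. Example (5.2) of [D] exhibits a disconnected Schubert section of $X$. Let $\beta_1,\dots,\beta_{d+1}$ be the boxes that can be added to $\delta$, numbered from the bottom. We claim that, for $\nu\supset\delta$, we have $c(\nu)=2^e$, where $e$ is the number of $\beta_j$ outside $\nu$.

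In terms of vector subspaces $R$ and a general flag $F_\bullet$, the variety $\Omega_\delta$ is defined by $\dim(R\cap F_{2j})\ge j$ for $1\le j\le d+1$. For $R\in X\cap\Omega_\delta$, let $\varepsilon_j$ be the family of maximal isotropic subspaces of $F_{2j}$ that contains $R\cap F_{2j}$. The points $R$ correspond bijectively to the sequences $(\varepsilon_j)$. By lemma 1.1, each component of $X\cap\Omega_\nu$ contains one of them.

If $\beta_j\notin\nu$, then $\varepsilon_j$ is defined and locally constant on all of $X\cap\Omega_\nu$. If $\beta_j\in\nu$, move $F_{2j}$ in the pencil between $F_{2j-1}$ and $F_{2j+1}$, around a simple zero of the discriminant. This changes $\varepsilon_j$ alone, along a path in $X\cap\Omega_{\delta\cup\beta_j}\subset X\cap\Omega_\nu$. The claim follows.

Now let $Y$ be any irreducible variety and $g:Y\to M$ any morphism. The set $S$ is empty or has least element $\delta$. So $X\times_M{}^\gamma Y$ has $2^e\,c(g,\Omega^\delta)$ components, where $e$ is the number of $j$ with $[\overline{g(Y)}]\cdot\sigma_{\delta\cup\beta_j}=0$.

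### 7. Conclusion

Theorem 4.1 is false in characteristic $p$. The graph of Frobenius in $\mathbf P^1\times\mathbf P^1$ has two blocks, each contributing $1$, and it meets $\Delta_\gamma$ in $p+1$ points.

It also fails for general flag varieties, where one has only proposition 3.1. Let $M$ be the variety of pairs $(x,H)$, with $x$ a point of a plane $H\subset\mathbf P^3$. Let $X$ consist of the pairs with $x\in\ell\subset H$ for some line $\ell$ of one ruling of a smooth quadric. Let $Y=\{(x,x^\perp)\}$, for a symplectic form. Then $X\cap\gamma Y$ is a union of two disjoint lines. The set $S$ is a single block, with Schubert varieties $\{x\in L\subset H\}$, $\{x\in L\}$ and $\{L\subset H\}$, for a fixed line $L$. The only Schubert variety containing all three is $M$, and $Y$ meets a general translate of $\Omega^{\inf S}$ in a line. The formula would give $1$.

Finally, we have not classified the classes $[\overline{f(X)}]$ that force $c(f,\Omega_\nu)=1$; proposition 6.1 gives only sufficient conditions. By corollary 4.2, this question about a single variety is all that remains in order to decide which pairs of classes force connectedness.
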